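\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\de}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\E}{\mathbf E_{\upsilon}}
\newcommand{\ez}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tn}[1]{|||#1|||}
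\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}

\title[The Kato problem with a general generator in time]{The Kato problem for weighted operators of higher order with a general generator in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kato square root estimate for $G+\cL$. Here $\cL$ is an $A_2$-weighted elliptic system of order $2m$ whose coefficients depend measurably on the space variable and on a point $t$ of a measure space. The operator $G$ acts in $t$, and $e^{-sG}$ is any semigroup dominated by positive contractions. The constants do not depend on $G$. The estimate also holds, without positivity, for accretive Fourier multipliers in time of any positive order whose symbols have a logarithmic modulus of continuity. It is false for general maximal accretive $G$, even if the semigroup is dominated by positive operators of norm at most $1+\ez$.
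\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(T,dt)$ be a $\sigma$-finite measure space with $L^2(T)$ separable, and let $G$ be a maximal accretive operator in $L^2(T)$. We regard $t\in T$ as time and $G$ as a substitute for $\partial_t$. This paper concerns the systems
\begin{equation}\label{eq:op}
\cH:=G+\cL:=G+\sum_{\alpha,\beta\in\mathcal I}(-1)^{|\alpha|}w^{-1}\partial^\alpha(a_{\alpha,\beta}\partial^\beta)\qquad\text{on }T\times\rr^n .
\end{equation}
The weight $w$ belongs to $A_2(\rr^n)$, and the $a_{\alpha,\beta}(t,x)$ are measurable complex $N\times N$ matrices. The index set $\mathcal I$ is either $\{|\alpha|=m\}$ (the homogeneous case) or $\{|\alpha|\le m\}$. With $Du:=(\partial^\alpha u)_{\alpha\in\mathcal I}$ and $A:=w^{-1}(a_{\alpha,\beta})$, we have $\cL=D^*AD$, the adjoint being taken in $L^2_w$. We assume that, for almost every $t$,
\begin{equation}\label{eq:ell}
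\|A(t,\cdot)\|_\infty\le c_2,\qquad \re\langle A(t,\cdot)Df,Df\rangle_{L^2_w}\ge c_1\|Df\|^2_{L^2_w}\quad(f\in W^{m,2}_w),
\end{equation}
where $0<c_1\le1\le c_2$. Put $d\upsilon:=w(x)\,dx\,dt$, and let $\E$ be the space of all $u\in L^2(T;W^{m,2}_w)$ with $\sqrt Gu\in L^2_\upsilon$. The Kato problem for $\cH$ asks whether
\begin{equation}\label{eq:kato}
\cD(\sqrt\cH)=\E,\qquad \|\sqrt\cH u\|_{L^2_\upsilon}\approx\|Du\|_{L^2_\upsilon}+\|\sqrt Gu\|_{L^2_\upsilon}.
\end{equation}

For an operator $P$ on $L^2(T)$, the \emph{regular norm} $\|P\|_r$ is the infimum of $\|P_+\|$ over all positivity preserving operators $P_+$ with $|Pf|\le P_+|f|$ for every $f$. We consider two hypotheses on $G$.
\begin{enumerate}
\item[(P)] $\|e^{-sG}\|_r\le1$ for all $s>0$. This is automatic if $e^{-sG}$ preserves positivity.
\item[(F)] $T=\rr$, and $G$ is the Fourier multiplier with symbol $|\tau|^d\chi(\tau)$. Here $d>0$, $\re\chi\ge0$, $c_3^{-1}\le|\chi|\le c_3$ and, for some $\nu>1/2$,
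\[
|\chi(e^h\tau)-\chi(\tau)|\le c_3\big(\log\tfrac1h\big)^{-\nu}\qquad(\tau\ne0,\ 0<h<\tfrac12).
\]
\end{enumerate}

\begin{theorem}\label{thm:main}
The operator $\cH$ given by \eqref{eq:op}--\eqref{eq:ell} is maximal accretive in $L^2_\upsilon$. If $G$ satisfies (P) or (F), then \eqref{eq:kato} holds. Under (P) the constants depend only on $n,m,N,c_1,c_2$ and $[w]_{A_2}$, and not on $T$ or $G$. Under (F) they depend in addition on $d,\nu,c_3$.
\end{theorem}

The choices $G=\partial_t$ and $G=0$ give the two main theorems of Zhang \cite{Z}, together with the extension to non-homogeneous systems that is anticipated there. Hypothesis (P) needs no time axis, no translation invariance and no geometry on $T$. It covers $\partial_t$ with an initial or periodic condition, backward differences with variable steps, and fractional derivatives of order at most one. It also covers the generator of any Markov semigroup with an invariant measure. Examples are Laplacians on arbitrary manifolds and graphs, Ornstein--Uhlenbeck operators in infinite dimension, and $-\Delta$ on $\rr^k$ with constants independent of $k$. Hypothesis (F) allows any order in time and oscillating kernels, for instance $\partial_t^3$, $i\partial_t^2$ and $|\partial_t|^d$.

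The case (P) comes from an abstract principle, which says that $\partial_t$ is the worst operator in this class. We write $\cH_0:=G+D^*D$.

\begin{theorem}\label{thm:trans}
Let $D$ be a closed, densely defined operator from $H$ to $K$, two separable Hilbert spaces. Let $\mathfrak A$ be a convex set of operators on $K$, closed in the weak operator topology, whose members satisfy $\|A\|\le c_2$ and $\re\langle ADf,Df\rangle\ge c_1\|Df\|^2$. Suppose that $\cH=G+D^*A(t)D$ satisfies
\begin{equation}\label{eq:trans}
\cD(\sqrt\cH)=\cD(\sqrt{\cH_0}),\qquad C_1^{-1}\|\sqrt{\cH_0}u\|\le\|\sqrt\cH u\|\le C_2\|\sqrt{\cH_0}u\|
\end{equation}
whenever $G=\partial_t$ on $\rr$ and $A:\rr\to\mathfrak A$ is a step function. Then \eqref{eq:trans} holds, with the same $C_1$ and $C_2$, for every $G$ satisfying (P) and every weakly measurable $A:T\to\mathfrak A$.
\end{theorem}

Since the constants do not depend on $G$, one may hope that \eqref{eq:kato} holds for every maximal accretive $G$. It does not, and the bound $1$ in (P) is the exact threshold.

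\begin{theorem}\label{thm:sharp}
Let $n,m\ge1$ and $w=1$, and consider the homogeneous case.

$(i)$ For every $M>1$ there are a countable set $T$, a self-adjoint $G\ge0$ in $\ell^2(T)$ with $\sup_{s>0}\|e^{-sG}\|_r\le M$, and a bounded function $a(t,x)$ with $\re a\ge1/2$, such that $\E\not\subset\cD(\sqrt\cH)$ for $N=1$ and $A=aI$.

$(ii)$ Let $T=\rr$, and let $G$ have the symbol $i\sgn(\tau)2^{\lfloor\log_2|\tau|\rfloor}$, so that $\E$ is the usual parabolic energy space. Then $\E\not\subset\cD(\sqrt\cH)$ for $N=3$ and some $A$ with $\|A-I\|_\infty\le1/2$.
\end{theorem}

By $(ii)$, the continuity assumption in (F) cannot be dropped. We do not claim that the modulus in (F) is optimal, and we do not characterize the individual operators $G$ for which \eqref{eq:kato} holds.

For $G=0$ and $w=1$, the estimate is due to Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}; systems of higher order are treated in \cite{AHMT}. Cruz-Uribe and Rios \cite{CR,CR1} introduced $A_2$ weights. For $G=\partial_t$ and $m=1$, it was obtained by Nystr\"om \cite{N} for time-independent coefficients, by Auscher, Egert and Nystr\"om \cite{AEN} for measurable ones, and by Ataei, Egert and Nystr\"om \cite{AtEN} with weights. The paper \cite{Z}, which is the closest to ours, reaches every $m$. Later work includes $L^p$ bounds \cite{Z2,BEK,B}, fractional elliptic operators \cite{Ha} and the kinetic Kolmogorov operator \cite{N2}. The parabolic and kinetic proofs localize on boxes in space and time. Under (P) no such boxes are available. Functional calculus for commuting operators does not apply either, because $G$ does not commute with $\cL$.

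Section 2 fixes notation, and Section 3 constructs $\cH$. The proof of Theorem \ref{thm:main} then has three parts. In Section 4 we prove a quadratic estimate for Lipschitz symbols, with a constant that grows only logarithmically in the Lipschitz bound. The scheme, a principal part approximation followed by a $Tb$ argument, is that of \cite{AHLMT,AtEN,Z}. In Section 5 this slow growth and analytic dependence on the symbol yield the case (F). In Section 6 we prove Theorem \ref{thm:trans} and deduce the case (P). We use a dilation to a space of paths in the spirit of Akcoglu--Sucheston \cite{AS} and Fendler \cite{F}, and the transference idea of Coifman--Rochberg--Weiss \cite{CRW}. The point is that one dilation serves for $\cH$ and $\cH_0$ simultaneously, and that along each path one sees a parabolic operator with admissible coefficients. Theorem \ref{thm:sharp} is proved in Section 7. The Appendix states the results on semigroups and Littlewood--Paley theory that we quote.

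\section{Preliminaries}

\sub{2.1. Notation.} Except in the abstract arguments, $H:=L^2_w(\rr^n;\cc^N)$ and $K:=L^2_w(\rr^n;\cc^p)$, where $p:=N\,\#\mathcal I$. Unmarked norms and inner products are those of $H$, $K$, $L^2(T;H)$ or $L^2(T;K)$. Operators acting in one variable are extended by tensoring with the identity. Implicit constants depend only on the quantities named in Theorem \ref{thm:main}. We write $\langle y\rangle:=(1+|y|^2)^{1/2}$. The averages $(f)_S=\fint_Sf$ are taken with respect to Lebesgue measure.

The regular norm is subadditive and submultiplicative. On $\ell^2$ it is the norm of the matrix $(|P_{ij}|)$.

\sub{2.2. Weights.} We use standard properties of $A_2$ weights \cite[Chapter V]{St}. The measure $dw=w\,dx$ is doubling, and the maximal operator is bounded on $L^2_w$. Let $\Delta=I\times Q\subset\rr^{1+n}$ be the product of an interval and a cube, and let $S\subset\Delta$. The Cauchy--Schwarz inequality and the $A_\infty$ property of $w^{-1}$ give $\ez_w>0$ such that
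\begin{equation}\label{eq:A2}
\frac1{|\Delta|}\int_S|F|\,dx\,dt\lesssim\Big(\frac{|S|}{|\Delta|}\Big)^{\ez_w}\Big(\frac1{\upsilon(\Delta)}\int_\Delta|F|^2d\upsilon\Big)^{1/2},\qquad \Big(\frac{|S|}{|\Delta|}\Big)^2\lesssim\frac{\upsilon(S)}{\upsilon(\Delta)} .
\end{equation}
The weighted Poincar\'e inequality \cite{FKS} and the $A_2$ condition give
\begin{equation}\label{eq:poin}
\int_{kQ}|f-(f)_Q|^2dw\lesssim k^{2n+2}\,l(Q)^2\int_{kQ}|\nabla f|^2dw\qquad(k\ge1),
\end{equation}
where $l(Q)$ is the side length. We also need the interpolation inequality \cite{GW}
\begin{equation}\label{eq:interp}
\lambda^k\|\nabla^kf\|\lesssim\|f\|+\lambda^m\|\nabla^mf\|\qquad(0\le k\le m,\ \lambda>0).
\end{equation}
In particular $D$, with domain $W^{m,2}_w$, is closed.

\sub{2.3. Square roots.} Let $B$ be maximal accretive. We use three facts, for which see \cite[Chapters 3 and 7]{H}. First, $\cD(B)$ is a core for $\sqrt B$, and $(\sqrt B)^*=\sqrt{B^*}$. Second, von Neumann's inequality $\|\phi(B)\|\le\sup|\phi|$ holds for $\phi$ holomorphic in the right half-plane and continuous on its closure, including $\infty$. Third, with absolute constants,
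\begin{equation}\label{eq:Q}
\cQ(B,u):=\Big(\int_0^\infty\|u-\mu(\mu+B)^{-1}u\|^2d\mu\Big)^{1/2}\approx\|\sqrt Bu\|,
\end{equation}
and the left-hand side is finite exactly when $u\in\cD(\sqrt B)$.

\section{The operator $\cH$ and the central estimate}

\sub{3.1. Maximal accretivity.} In this subsection and the next, $H,K,D$ are as in Theorem \ref{thm:trans} and $G$ is any maximal accretive operator. Put $V:=\cD(D)$, $\cV:=L^2(T;V)$, $\Lambda:=(D^*D)^{1/2}$ and $\Pi_k:=1_{[0,k]}(\Lambda)$. The operators $\Pi_k$ map the antidual $\cV^*$ into $\cV$, and they tend strongly to the identity in both spaces. We allow $A$ to be any operator on $L^2(T;K)$ with
\begin{equation}\label{eq:absell}
\|A\|\le c_2,\qquad\re\langle ADu,Du\rangle\ge c_1\|Du\|^2\quad(u\in\cV).
\end{equation}

For $u\in\cV$ and $g\in\cV^*$, we write $Gu=g$ if $\langle u,G^*\phi\rangle=\langle g,\phi\rangle$ for all $\phi$ in the algebraic tensor product $\cD(G^*)\otimes V$. Equivalently, $\Pi_ku\in\cD(G)$ and $G\Pi_ku=\Pi_kg$ for all $k$. The domain of $\cH$ consists of those $u\in\cV$ for which $Gu=f-D^*ADu$ with some $f\in L^2(T;H)$, and then $\cH u:=f$.

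\begin{lemma}\label{lem:exist}
For $\mu>0$ and $g\in\cV^*$, the equation $\mu u+Gu+D^*ADu=g$ has exactly one solution $u\in\cV$, and
\begin{equation}\label{eq:energy}
\mu\|u\|^2+c_1\|Du\|^2\le\re\langle g,u\rangle .
\end{equation}
In particular, $\cH$ is maximal accretive.
\end{lemma}

\begin{proof}
Any solution satisfies $\re\langle Gu,u\rangle=\lim_k\re\langle G\Pi_ku,\Pi_ku\rangle\ge0$. This gives \eqref{eq:energy} and uniqueness. In $L^2(T;\Pi_kH)$, the operator $G+\Pi_kD^*AD\Pi_k$ is a bounded accretive perturbation of $G$. Hence the corresponding equation with right-hand side $\Pi_kg$ has a solution $u_k$. The $u_k$ obey \eqref{eq:energy}, and any weak limit point in $\cV$ solves the original equation.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $G_j$ be bounded and accretive on $L^2(T)$, with $G_jv\to Gv$ for all $v\in\cD(G)\subset L^2(T;H)$. Let $A_j$ satisfy \eqref{eq:absell} and converge strongly to $A$. Then the associated operators satisfy $e^{-s\cH_j}\to e^{-s\cH}$ strongly for all $s>0$.
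\end{lemma}

\begin{proof}
Put $u:=(\mu+\cH)^{-1}f$ and $u_j:=(\mu+\cH_j)^{-1}f$. The function $u_j-\Pi_ku$ solves the $j$-th equation with right-hand side $f-(\mu+G_j+D^*A_jD)\Pi_ku$. This tends to zero in $\cV^*$ when first $j\to\infty$ and then $k\to\infty$. So $u_j\to u$ by \eqref{eq:energy}, and Lemma \ref{lem:semi}$(i)$ applies.
\end{proof}

\sub{3.2. The model operator.}

\begin{lemma}\label{lem:model}
We have $\cD(\sqrt{\cH_0})=\cV\cap\cD(\sqrt G)$ and $\|\sqrt{\cH_0}u\|\approx\|Du\|+\|\sqrt Gu\|$, with absolute constants.
\end{lemma}

\begin{proof}
Represent $\Lambda$ as multiplication by a function $\sigma\ge0$ on some $L^2(Y)$. In $L^2(Y;L^2(T))$ the resolvent of $\cH_0$ acts fiberwise as $(\mu+\sigma^2+G)^{-1}$. Therefore
\[
\cQ(\cH_0,u)^2=\int_Y\cQ(\sigma(y)^2+G,u(y))^2\,dy .
\]
In the right half-plane, $|\sigma^2+z|^{1/2}\approx|\sigma+\sqrt z|\approx\sigma+|z|^{1/2}$. Von Neumann's inequality thus gives $\|(\sigma^2+G)^{1/2}v\|\approx\sigma\|v\|+\|\sqrt Gv\|$, with equality of domains. Now use \eqref{eq:Q}.
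\end{proof}

\sub{3.3. Fourier multipliers: reduction to a quadratic estimate.} We return to \eqref{eq:op} with $T=\rr$. Put $\delta_0:=c_1/(2c_2)$ and $\ez_0:=c_1^2/(8c_2^2)$. In Section 5 we shall have to leave the accretive class slightly. So let $G$ have a symbol $\psi$ with
\begin{equation}\label{eq:psi}
\re\psi\ge-\ez_0|\psi|,\qquad(4c_3)^{-1}|\tau|^d\le|\psi(\tau)|\le4c_3|\tau|^d .
\end{equation}
The space $\E=\cV\cap\cD(|G|^{1/2})$ does not depend on $\psi$, and $\cH=G+D^*AD$ is bounded from $\E$ to $\E^*$. Write $\de u:=(Du,|G|^{1/2}u)$. Let $U$ be the unitary multiplier with symbol $\psi/|\psi|$. As in Kaplan's argument \cite{K} for $\partial_t$, we have for $\mu\ge0$
\begin{equation}\label{eq:hidden}
\re\langle(\mu+\cH)u,(1+\delta_0U)u\rangle\ge\frac\mu2\|u\|^2+\frac{c_1}2\|Du\|^2+\frac{\delta_0}2\||G|^{1/2}u\|^2 .
\end{equation}
Hence $\mu+\cH:\E\to\E^*$ is invertible for $\mu>0$. If $\re\psi\ge0$, uniqueness in Lemma \ref{lem:exist} shows that the operator of Section 3.1 is the part of this $\cH$ in $L^2_\upsilon$. For $G=\partial_t$ it is therefore the operator of \cite{AtEN,Z}. Define
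\[
\cE_\lambda:=(1+\lambda^{2m}\cH)^{-1},\qquad\Theta_\lambda:=\lambda^m\cE_\lambda D^*,\qquad\cT_\lambda:=\lambda^{-m}(1-\cE_\lambda).
\]
On $\E$ we have $\cT_\lambda=\lambda^m\cE_\lambda\cH$. By \eqref{eq:hidden},
\begin{equation}\label{eq:res}
\|\cE_\lambda f\|\lesssim\|f\|,\qquad\|\Theta_\lambda F\|+\lambda^m\|\de\Theta_\lambda F\|\lesssim\|F\|.
\end{equation}

Under (F), Theorem \ref{thm:main} reduces to the estimate
\begin{equation}\label{eq:central}
\int_0^\infty\|\cT_\lambda u\|^2\frac{d\lambda}\lambda\lesssim\|\de u\|^2\qquad(u\in\E).
\end{equation}
Indeed, by \eqref{eq:Q} with $\mu=\lambda^{-2m}$, it says that $\E\subset\cD(\sqrt\cH)$ and $\|\sqrt\cH u\|\lesssim\|\de u\|$. The same then holds for $\cH^*$, which is built from $\overline\psi$ and $A^*$. For $u\in\cD(\cH)$, \eqref{eq:hidden} gives
\[
\|\de u\|^2\lesssim|\langle\sqrt\cH u,\sqrt{\cH^*}(1+\delta_0U)u\rangle|\lesssim\|\sqrt\cH u\|\,\|\de u\|.
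\]
Since $\cD(\cH)$ is a core for $\sqrt\cH$ and $\E$ is complete, \eqref{eq:kato} follows.

\section{Proof of Theorem \ref{thm:main}: Part I}

This section proves the following quantitative form of \eqref{eq:central}. \emph{No implicit constant in it depends on $R$.}

\begin{proposition}\label{prop:lip}
Let $\psi$ satisfy \eqref{eq:psi} and be locally Lipschitz away from $0$, with $|\psi'(\tau)|\le R|\tau|^{d-1}$ for some $R\ge2$. Then
\[
\int_0^\infty\|\cT_\lambda u\|^2\frac{d\lambda}\lambda\lesssim\log R\;\|\de u\|^2\qquad(u\in\E).
\]
\end{proposition}

Put $\lambda_0:=\infty$ in the homogeneous case and $\lambda_0:=1$ otherwise. In the latter case $\|\cT_\lambda u\|\lesssim\lambda^{-m}\|Du\|$, which disposes of $\lambda>1$. From now on $\lambda\le\lambda_0$, and $\tn{\cdot}^2:=\int_0^{\lambda_0}\|\cdot\|^2\,d\lambda/\lambda$.

\sub{4.1. Off-diagonal estimates.} Since $G$ is non-local, we obtain only slow decay in time. It is, however, integrable.

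\begin{lemma}\label{lem:off}
There are $\ez_1,\ez_2\in(0,1)$ independent of $R$, and $\rho\ge1$ with $\log\rho\lesssim\log R$, such that the following holds. Put $\vartheta_\lambda:=\rho\lambda^{2m/d}$ and, for any $(t_0,x_0)$,
\[
\eta(t,x):=\Big\langle\frac{t-t_0}{\vartheta_\lambda}\Big\rangle^{-1-\ez_1}e^{-\ez_2|x-x_0|/\lambda}.
\]
Then $\int|\Theta_\lambda F|^2\eta\,d\upsilon\lesssim\int|F|^2\eta\,d\upsilon$ for all $F\in L^2_\upsilon$.
\end{lemma}

\begin{proof}
Let $\mu:=\lambda^{-2m}$ and $u:=\Theta_\lambda F$, so that $(\mu+\cH)u=\mu^{1/2}D^*F$.

\textbf{Step 1: Weights in space.} Let $\zeta(x):=\exp(-\delta\langle(x-x_0)/\lambda\rangle)$ with $0<\delta<1$. Leibniz's rule and \eqref{eq:interp} give
\[
\|\zeta^{\pm1}D(\zeta^{\mp1}v)-Dv\|\lesssim\delta\,(\mu^{1/2}\|v\|+\|Dv\|)\qquad(v\in\cV).
\]
Put $v:=\zeta u$, and test the equation with $\zeta(1+\delta_0U)v$. As $\zeta$ commutes with $G$, we obtain from \eqref{eq:hidden}
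\[
\mu\|v\|^2+\|Dv\|^2\lesssim\delta\,(\mu\|v\|^2+\|Dv\|^2)+\mu^{1/2}\|\zeta F\|\,(\mu^{1/2}\|v\|+\|Dv\|).
\]
For small fixed $\delta$ this gives $\|\zeta u\|\lesssim\|\zeta F\|$.

\textbf{Step 2: Resolvents of $G$.} Fix $\kappa$ with $\frac12<\kappa<\min\{1,\frac12+d\}$, and let
\[
[r]^2:=\iint\frac{|r(\tau)-r(\tau')|^2}{|\tau-\tau'|^{1+2\kappa}}\,d\tau\,d\tau' .
\]
The symbol $r_s:=(1+s\psi)^{-1}$ satisfies
\[
|r_s|\le(1-\ez_0^2)^{-1/2}\le1+\ez_0,\qquad|r_s'(\tau)|\lesssim Rs|\tau|^{d-1}(1+s|\tau|^d)^{-2}.
\]
Sobolev's inequality with $1/q=3/2-\kappa$ gives $[r_s]\lesssim\|r_s'\|_{L^q}\lesssim Rs^{(\kappa-1/2)/d}$. For $\vartheta>0$ consider the norm
\[
\|f\|_\vartheta^2:=\int_\rr|f(t)|^2(1+|t/\vartheta|^{2\kappa})\,dt=\|\hat f\|_2^2+c_\kappa\vartheta^{-2\kappa}[\hat f]^2 .
\]
We have $[r_s\hat f]\le\|r_s\|_\infty[\hat f]+[r_s]\|\hat f\|_\infty$ and $\|\hat f\|_\infty\lesssim\vartheta^{1/2}\|f\|_\vartheta$. So, with respect to $\|\cdot\|_\vartheta$, the norm of $(1+sG)^{-1}$ is at most
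\[
1+\ez_0+CR\,(s^{1/d}/\vartheta)^{\kappa-1/2},
\]
where $C\ge1$. The same holds for $G^*$. Take $\rho:=(CR/\ez_0)^{1/(\kappa-1/2)}$. By duality and translation invariance, for $s\le\lambda^{2m}$ the operator $(1+sG)^{-1}$ has norm at most $1+2\ez_0$ on $L^2(\rr)$ with the weight $(1+|(t-t_0)/\vartheta_\lambda|^{2\kappa})^{-1}$.

\textbf{Step 3: Weights in time.} Let $\|\cdot\|_*$ be the norm of $L^2_\upsilon$ with this bounded weight inserted. With $\theta:=c_1/c_2^2$, the equation reads
\[
(\mu+G+\theta^{-1}\Lambda^2)u=\theta^{-1}D^*\widetilde F,\qquad\widetilde F:=\theta\mu^{1/2}F+(1-\theta A)Du .
\]
Applying \eqref{eq:ell} at each time, we get $\|\widetilde F\|_*\le\theta\mu^{1/2}\|F\|_*+(1-4\ez_0)\|Du\|_*$. On the spectral fiber $\Lambda=\sigma$, the operator on the left has the inverse $s(1+sG)^{-1}$, where $s=(\mu+\theta^{-1}\sigma^2)^{-1}\le\lambda^{2m}$. Step 2 and the polar decomposition of $D$ therefore give
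\[
\|Du\|_*\le(1+2\ez_0)\|\widetilde F\|_*,\qquad\|u\|_*\lesssim\mu^{-1/2}\|\widetilde F\|_* .
\]
Since $(1+2\ez_0)(1-4\ez_0)\le1-2\ez_0$, we conclude that $\|u\|_*\lesssim\|F\|_*$.

By interpolation with change of measure \cite{SW}, $\Theta_\lambda$ is bounded for every geometric mean of the weights in Steps 1 and 3. As $2\kappa>1$, one of these means is comparable to a weight $\eta$ of the stated form.
\end{proof}

A \emph{dyadic box} of size $l(\Delta)=l\in2^{\mathbb Z}$ is a set $\Delta=I\times Q$, where $Q$ is a dyadic cube of side $l$ and $I$ is a dyadic interval with $|I|\le\vartheta_l<2|I|$. These boxes form nested partitions of $\rr^{1+n}$. We say that $\Delta$ has \emph{scale} $\lambda$ if $l/2<\lambda\le l$. In that case $\eta_\Delta$ denotes the weight of Lemma \ref{lem:off} centered at the center of $\Delta$. Let $\cA_\lambda$ be the averaging operator over the boxes of scale $\lambda$. It is dominated by the composition of the maximal operators in $t$ and $x$, so
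\begin{equation}\label{eq:max}
\big\|\sup\nolimits_\lambda|\cA_\lambda F|\big\|\lesssim\|F\|.
\end{equation}

By doubling, $\int\eta_\Delta\,d\upsilon\lesssim\upsilon(\Delta)$. The operator $\Theta_\lambda$ extends by continuity to $L^2(\eta_\Delta d\upsilon)$. This space is the same for all $\Delta$ of scale $\lambda$, and it contains the bounded functions. We may thus define an $N\times p$ matrix function $\gamma_\lambda$ by $\gamma_\lambda\xi:=\Theta_\lambda(A\xi)$ for $\xi\in\cc^p$. It satisfies $\int_\Delta|\gamma_\lambda|^2d\upsilon\lesssim\upsilon(\Delta)$ on boxes of scale $\lambda$, and therefore
\begin{equation}\label{eq:gamma}
\|\gamma_\lambda\cA_\lambda F\|\lesssim\|F\|.
\end{equation}

\sub{4.2. Principal part approximation.}

\begin{lemma}\label{lem:pp}
For all $u\in\E$, we have $\tn{\cT_\lambda u-\gamma_\lambda\cA_\lambda Du}^2\lesssim\log R\;\|\de u\|^2$.
\end{lemma}

\begin{proof}
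Let $P^x_s$ and $P^t_s$ be convolutions at scale $s$, in $x$ and in $t$, with radial kernels whose multipliers lie in $C_0^\infty$ and equal $1$ near the origin. Put
\[
\cP^0_\lambda:=P^x_\lambda P^t_{\lambda^{2m/d}},\qquad\cP_\lambda:=P^x_\lambda P^t_{\vartheta_\lambda},\qquad F:=Du .
\]
Then
\begin{align*}
\cT_\lambda u-\gamma_\lambda\cA_\lambda F={}&\cT_\lambda(1-\cP^0_\lambda)u+\lambda^m\cE_\lambda G\cP^0_\lambda u+\Theta_\lambda A(\cP^0_\lambda-\cP_\lambda)F\\
&+\gamma_\lambda\cA_\lambda(\cP_\lambda-\cA_\lambda)F+(\Theta_\lambda A-\gamma_\lambda\cA_\lambda)\cP_\lambda F .
\end{align*}

We can write $P^x_{s/2}-P^x_s=s^m\sum_{|\alpha|=m}\varphi^\alpha_s*\partial^\alpha$, with Schwartz functions $\varphi^\alpha$ of integral zero. Summing over $s=2^{-j}\lambda$, $j\ge0$, and using Lemma \ref{lem:LP}, we find $\tn{\lambda^{-m}(1-P^x_\lambda)u}\lesssim\|Du\|$. Plancherel's theorem in $t$ gives
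\begin{gather*}
\tn{\lambda^{-m}(1-P^t_{\lambda^{2m/d}})u}+\tn{\lambda^mG\cP^0_\lambda u}\lesssim\||G|^{1/2}u\|,\\
\tn{(\cP^0_\lambda-\cP_\lambda)F}^2\lesssim(1+\log\rho)\|F\|^2 .
\end{gather*}
With \eqref{eq:res}, this settles the first three terms. The third is the only place where $R$ enters.

For the fourth term, factor $\cA_\lambda=\cA^x_\lambda\cA^t_\lambda$ and write
\[
\cP_\lambda-\cA_\lambda=P^t_{\vartheta_\lambda}(P^x_\lambda-\cA^x_\lambda)+\cA^x_\lambda(P^t_{\vartheta_\lambda}-\cA^t_\lambda).
\]
Apply Lemma \ref{lem:LP} in $x$, and its unweighted version in $t$, where the averaging intervals have length comparable to $\vartheta_\lambda$. This gives $\tn{(\cP_\lambda-\cA_\lambda)F}\lesssim\|F\|$, which suffices by \eqref{eq:gamma}.

For the last term put $\Phi:=\cP_\lambda F$. On a box $\Delta=I\times Q$ of scale $\lambda$, the term equals $\Theta_\lambda A(\Phi-(\Phi)_\Delta)$. By Lemma \ref{lem:off}, its squared norm is at most a constant times
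\[
\sum_\Delta\int\Big(\Big|\Phi(t,x)-\fint_I\Phi(s,x)\,ds\Big|^2+\Big|\fint_I\Phi(s,x)\,ds-(\Phi)_\Delta\Big|^2\Big)\eta_\Delta\,d\upsilon .
\]
In the first part, sum over $Q$ and use Jensen's inequality. In the second, integrate in $t$ and apply \eqref{eq:poin}; the cubes $kQ$ have overlap $O(k^n)$, and $\eta_\Delta$ decays exponentially in $x$. We obtain the bound
\[
\int_\rr\frac{\|\Phi(\cdot+\vartheta_\lambda h,\cdot)-\Phi\|^2}{\langle h\rangle^{1+\ez_1}}\,dh+\lambda^2\|\nabla\Phi\|^2\lesssim\|(\vartheta_\lambda|\partial_t|)^{\ez_1/2}\cP_\lambda F\|^2+\|\lambda\nabla\cP_\lambda F\|^2 .
\]
By Plancherel's theorem and Lemma \ref{lem:LP}, its integral against $d\lambda/\lambda$ is $\lesssim\|F\|^2$.
\end{proof}

\sub{4.3. The Carleson estimate.}

\begin{lemma}\label{lem:carl}
For every dyadic box $\Delta$ with $l(\Delta)\le\lambda_0$,
\[
\int_0^{l(\Delta)}\!\!\int_\Delta|\gamma_\lambda|^2\frac{d\upsilon\,d\lambda}\lambda\lesssim\log R\;\upsilon(\Delta).
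\]
\end{lemma}

\begin{proof}
Write $\Delta=I\times Q$, $l:=l(\Delta)$ and $\Delta^*:=3I\times3Q$.

\textbf{Step 1: Test functions.} For a unit vector $\xi\in\cc^p$ and $\sigma:=\ez l$ with $0<\ez<1$, set
\[
g:=-\sigma^m\Theta_\sigma(A\xi1_{\Delta^*}),\qquad b:=\xi+Dg .
\]
By \eqref{eq:res}, $\sigma^{-m}\|g\|+\|\de g\|\lesssim\upsilon(\Delta)^{1/2}$. Let $\zeta\in C_0^\infty(Q)$ equal $1$ outside a proportion $\theta$ of $Q$, with $|\partial^\alpha\zeta|\lesssim(\theta l)^{-|\alpha|}$. Split $Dg=(1-\zeta)Dg+\zeta Dg$, and integrate by parts in the second piece. Then \eqref{eq:A2} gives $|(Dg)_\Delta|\lesssim\theta^{\ez_w}+(\ez/\theta)^m$. We fix $\theta$ and then $\ez$ so that
\begin{equation}\label{eq:acc}
\re\langle(b)_\Delta,\xi\rangle\ge\tfrac34 .
\end{equation}

Applying $\lambda^m\cE_\lambda$ to $(\sigma^{-2m}+\cH)g=-D^*(A\xi1_{\Delta^*})$, we find
\[
\gamma_\lambda\cA_\lambda b=\Theta_\lambda(A\xi1_{(\Delta^*)^c})-\lambda^m\sigma^{-2m}\cE_\lambda g-(\cT_\lambda g-\gamma_\lambda\cA_\lambda Dg).
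\]
For boxes $\Delta'\subset\Delta$ of scale $\lambda$, we have $\int_{(\Delta^*)^c}\eta_{\Delta'}\,d\upsilon\lesssim(\lambda/l)^c\upsilon(\Delta')$ with some $c>0$. We estimate the three terms by Lemma \ref{lem:off}, \eqref{eq:res} and Lemma \ref{lem:pp}, respectively, and get
\begin{equation}\label{eq:test}
\int_0^l\!\int_\Delta|\gamma_\lambda\cA_\lambda b|^2\frac{d\upsilon\,d\lambda}\lambda\lesssim\log R\;\upsilon(\Delta).
\end{equation}

\textbf{Step 2: Stopping time.} Let $\Gamma>1$. Select the maximal dyadic boxes $\Delta'\subset\Delta$ such that
\[
\re\langle(b)_{\Delta'},\xi\rangle<\tfrac12\qquad\text{or}\qquad(|b|)_{\Delta'}>\Gamma .
\]
Let $B_1$ be the union of those with the first property, and $B_2$ the union of the others. By \eqref{eq:acc},
\[
\tfrac34|\Delta|\le\tfrac12|B_1|+\int_{\Delta\setminus B_1}|b|\,dx\,dt .
\]
Hence \eqref{eq:A2} yields $|\Delta\setminus B_1|\gtrsim|\Delta|$. It also yields $|B_2|\lesssim|\Delta|/\Gamma$. We fix $\Gamma$ large. By the second inequality in \eqref{eq:A2}, there is then $c'>0$, independent of $R$, with
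\begin{equation}\label{eq:pack}
\upsilon(B_1\cup B_2)\le(1-c')\upsilon(\Delta).
\end{equation}

\textbf{Step 3: Iteration.} Let $v_\lambda(t,x)\in\cc^p$ be the complex conjugate of a fixed row of $\gamma_\lambda(t,x)$. Let $Z_\xi$ be the set of $(t,x,\lambda)$ at which $v_\lambda\ne0$ and $|v_\lambda/|v_\lambda|-\xi|\le1/(4\Gamma)$. A bounded number of these sets cover $\{v_\lambda\ne0\}$, so it suffices to integrate $|v_\lambda|^2$ over one of them.

Consider a point of $Z_\xi\cap(\Delta\times(0,l])$ that lies in no region $\Delta'\times(0,l(\Delta')]$ with $\Delta'$ selected. At such a point $\re\langle\cA_\lambda b,\xi\rangle\ge\frac12$ and $|\cA_\lambda b|\le\Gamma$, so that $|v_\lambda|\le4|\gamma_\lambda\cA_\lambda b|$. These points are therefore controlled by \eqref{eq:test}. We repeat the construction, with the same $\xi$, in every selected box. Each point is reached after finitely many steps, and by \eqref{eq:pack} the contributions sum geometrically.
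\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:lip}.} The set $\{|\cA_\lambda F|>s\}$ is covered by the regions $\Delta\times(0,l(\Delta)]$ over the maximal boxes with $l(\Delta)\le\lambda_0$ and $|(F)_\Delta|>s$. These boxes are disjoint and lie in $\{\sup_\lambda|\cA_\lambda F|>s\}$. Integrating in $s$, we deduce from Lemma \ref{lem:carl} and \eqref{eq:max} that $\tn{\gamma_\lambda\cA_\lambda F}^2\lesssim\log R\,\|F\|^2$. Take $F=Du$ and apply Lemma \ref{lem:pp}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:main}: Part II}

Assume (F). We prove \eqref{eq:central} by approximating the symbol. Put
\[
h_j:=\exp(-2^j),\qquad\chi_j(\tau):=\frac1{h_j}\int_0^{h_j}\chi(e^h\tau)\,dh .
\]
Then $\re\chi_j\ge0$, $|\chi_j-\chi|\le c_32^{-j\nu}$ and $|\tau\chi_j'(\tau)|\le2c_3/h_j$. Consequently there are $c>0$ and $j_0$, with $c2^{j_0\nu}\ge2$, such that the symbols
\[
\psi_{j,z}:=|\tau|^d\big(\chi_j+z(\chi_{j+1}-\chi_j)\big),\qquad j\ge j_0,\quad|z|\le c2^{j\nu},
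\]
satisfy the assumptions of Proposition \ref{prop:lip} with $\log R\lesssim2^j$.

Let $\cT^{j,z}_\lambda$ be the corresponding operators, and let $u\in\E$. The operator $\cH:\E\to\E^*$ is affine in $z$, so $\cT^{j,z}_\lambda u$ is holomorphic in $z$ for each $\lambda$. Also $\cT^{j,1}_\lambda=\cT^{j+1,0}_\lambda$. Cauchy's formula gives
\[
\cT^{j+1,0}_\lambda u-\cT^{j,0}_\lambda u=\frac1{2\pi i}\int_{|z|=c2^{j\nu}}\frac{\cT^{j,z}_\lambda u}{z(z-1)}\,dz .
\]
By Minkowski's inequality and Proposition \ref{prop:lip},
\[
\Big(\int_0^\infty\|\cT^{j+1,0}_\lambda u-\cT^{j,0}_\lambda u\|^2\frac{d\lambda}\lambda\Big)^{1/2}\lesssim2^{j(1/2-\nu)}\|\de u\| .
\]
This is summable because $\nu>1/2$. So \eqref{eq:central} holds for $\cT^{j,0}_\lambda$, uniformly in $j\ge j_0$. Finally, the operators with symbols $\psi_{j,0}$ converge to $\cH$ in the norm of bounded operators $\E\to\E^*$. Hence $\cT^{j,0}_\lambda u\to\cT_\lambda u$ for each $\lambda$, and Fatou's lemma gives \eqref{eq:central}. This proves Theorem \ref{thm:main} under (F), and in particular for $G=\partial_t$.

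\section{Proof of Theorem \ref{thm:main}: Part III}

Let $\mathfrak A$ be the set of time-independent coefficients that satisfy \eqref{eq:ell}, regarded as operators on $K$. It is convex and closed in the weak operator topology. By Part II and Lemma \ref{lem:model}, it satisfies the hypothesis of Theorem \ref{thm:trans}. The conclusion of that theorem, together with Lemma \ref{lem:model}, is Theorem \ref{thm:main} under (P). So it remains to prove Theorem \ref{thm:trans}.

\sub{6.1. A dilation compatible with multiplication operators.} The next lemma is a version of the finite-dimensional dilation of \cite{AS}. It also keeps track of operator-valued functions inserted between the factors $P$.

\begin{lemma}\label{lem:path}
Let $T$ be finite, let $P$ act on $\ell^2(T)$ with $\|P\|_r\le1$, and let $L\ge1$. There are a finite set $\Omega$, maps $t_l:\Omega\to T$ and isometries $J_l:\ell^2(T;H)\to\ell^2(\Omega;H)$, $0\le l\le L$, such that
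\begin{equation}\label{eq:path}
\sum_{\omega\in\Omega}\big\langle B_{k}(t_{k}(\omega))\cdots B_l(t_l(\omega))J_lf(\omega),J_{k}g(\omega)\big\rangle=\langle B_{k}PB_{k-1}\cdots PB_lf,g\rangle
\end{equation}
whenever $l\le k$ and $B_l,\dots,B_k$ are functions on $T$ whose values are bounded operators on $H$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $S:=(|P_{ij}|+\delta)$. By the Perron--Frobenius theorem there are positive vectors $p,q$ with $Sp=\|S\|q$ and $S^*q=\|S\|p$. Put
\[
\alpha_{ij}:=\sgn(P_{ij})\,(|P_{ij}|q_i/p_j)^{1/2},\qquad\beta_{ij}:=(|P_{ij}|p_j/q_i)^{1/2}.
\]
Then $P_{ij}=\alpha_{ij}\beta_{ij}$, and the sums $\sum_i|\alpha_{ij}|^2$ and $\sum_j\beta_{ij}^2$ are at most $\|S\|$. Letting $\delta\to0$ along a subsequence, we may assume that they are at most $1$.

Attach the pair $(\alpha_{ij},\beta_{ij})$ to an edge from $j$ to $i$. At each vertex add two loops, carrying pairs $(\alpha,0)$ and $(0,\beta)$, that make up the deficits. In the resulting directed multigraph,
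\begin{equation}\label{eq:edges}
\sum_{e\text{ leaving }j}|\alpha_e|^2=1,\qquad\sum_{e\text{ entering }i}\beta_e^2=1,\qquad\sum_{e:\,j\to i}\alpha_e\beta_e=P_{ij}.
\end{equation}
Let $\Omega$ be the set of paths $\omega=(e_1,\dots,e_L)$, let $t_0(\omega),\dots,t_L(\omega)$ be their vertices, and put
\[
J_lf(\omega):=\beta_{e_1}\cdots\beta_{e_l}\,\alpha_{e_{l+1}}\cdots\alpha_{e_L}\,f(t_l(\omega)).
\]
On the left of \eqref{eq:path}, sum over $e_1,\dots,e_l$ in this order, and over $e_L,\dots,e_{k+1}$ in this order. By \eqref{eq:edges}, each of these sums is $1$, and each remaining edge produces a factor $P$. The case $l=k$, $B_l=I$ shows that $J_l$ is an isometry.
\end{proof}

\sub{6.2. Proof of Theorem \ref{thm:trans}.} Let $(\cH_1,\cH_2,C)$ stand for $(\cH,\cH_0,C_2)$ or for $(\cH_0,\cH,C_1)$, and write $\cH_i=G+\cL_i$. For $r,\ez>0$ put
\[
\phi_1(z):=\frac{r\sqrt z}{r+z},\qquad\phi_2(z):=(\ez+z)^{-1/2}.
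\]
It suffices to prove
\begin{equation}\label{eq:prod}
\|\phi_1(\cH_1)\phi_2(\cH_2)\|\le C .
\end{equation}
Indeed, this gives $\|\sqrt{\cH_1}\,r(r+\cH_1)^{-1}u\|\le C\|(\ez+\cH_2)^{1/2}u\|$ for $u\in\cD(\sqrt{\cH_2})$. Since $\sqrt{\cH_1}$ is closed, we may let $r\to\infty$ and then $\ez\to0$.

Both $\phi_i$ are Laplace transforms of functions $k_i\in L^1(0,\infty)$. We have $k_2(s)=e^{-\ez s}(\pi s)^{-1/2}$. For $\phi_1$, write $\sqrt z=(4\pi)^{-1/2}\int_0^\infty(1-e^{-sz})s^{-3/2}ds$, and note that $(1-e^{-sz})/(r+z)$ is the Laplace transform of a function of $L^1$ norm at most $2\min\{s,1/r\}$. Thus
\begin{equation}\label{eq:lap}
\phi_1(\cH_1)\phi_2(\cH_2)=\int_0^\infty\!\!\int_0^\infty k_1(s_1)k_2(s_2)\,e^{-s_1\cH_1}e^{-s_2\cH_2}\,ds_1\,ds_2 .
\end{equation}

\textbf{Step 1: The time derivative.} Let $G=\partial_t$, and let $A$ be a step function. Then \eqref{eq:prod} follows from the hypothesis and von Neumann's inequality for $\sqrt z\,\phi_2(z)$. In this case Duhamel's formula for the resolvent shows that
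\begin{equation}\label{eq:evol}
(e^{-s'\cH_i}v)(s)=U_i(s,s-s')\,v(s-s').
\end{equation}
Here the propagator $U_i$ is the time-ordered product of the semigroups of $\cL_i$ over the intervals on which $A$ is constant.

\textbf{Step 2: Finite sets.} Let $T$ be finite, with counting measure, and let $f,g\in\ell^2(T;H)$. Fix $\sigma>0$ and $L\ge1$, put $h:=\sigma/(L+1)$, and apply Lemma \ref{lem:path} to $P=e^{-hG}$. For $\omega\in\Omega$ and $lh\le s<(l+1)h$, $0\le l\le L$, set
\[
A^\omega(s):=A(t_l(\omega)),\qquad f^\omega(s):=J_lf(\omega),\qquad g^\omega(s):=J_lg(\omega).
\]
Outside $[0,\sigma)$, extend $A^\omega$ by a fixed element of $\mathfrak A$, and extend $f^\omega,g^\omega$ by zero. Let $\cH_i^\omega$ be the corresponding operators on $\rr$, with $\partial_t$ in place of $G$. We have $\sum_\omega\|f^\omega\|^2=\sigma\|f\|^2$, and likewise for $g$. So Step 1 gives
\begin{equation}\label{eq:sum}
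\Big|\sum_\omega\langle\phi_1(\cH_1^\omega)\phi_2(\cH_2^\omega)f^\omega,g^\omega\rangle\Big|\le C\sigma\|f\|\|g\| .
\end{equation}

Let $U_{i,h}(s,s')$ be the operator on $\ell^2(T;H)$ that runs the semigroup of $\cL_i$ from time $s'$ to time $s$ and applies $e^{-hG}$ at each multiple of $h$ in $(s',s]$. By \eqref{eq:evol} and \eqref{eq:path},
\begin{multline*}
\sum_\omega\langle e^{-s_1\cH_1^\omega}e^{-s_2\cH_2^\omega}f^\omega,g^\omega\rangle\\
=\int_{s_1+s_2<s<\sigma}\langle U_{1,h}(s,s-s_1)\,U_{2,h}(s-s_1,s-s_1-s_2)f,g\rangle\,ds .
\end{multline*}
Apart from two end factors that tend strongly to the identity, $U_{i,h}(s,s')$ is a power $(e^{-hG}e^{-h\cL_i})^k$ with $kh\to s-s'$ as $L\to\infty$. By Lemma \ref{lem:semi}$(ii)$, these contractions converge strongly to $e^{-(s-s')\cH_i}$. Insert this in \eqref{eq:sum}, using \eqref{eq:lap} and dominated convergence:
\[
\Big|\iint k_1(s_1)k_2(s_2)\Big(1-\frac{s_1+s_2}\sigma\Big)_+\langle e^{-s_1\cH_1}e^{-s_2\cH_2}f,g\rangle\,ds_1\,ds_2\Big|\le C\|f\|\|g\| .
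\]
Letting $\sigma\to\infty$ proves \eqref{eq:prod}.

\textbf{Step 3: The general case.} Since $L^2(T)$ is separable, there are projections $E_j\to I$ strongly, each of which averages over finitely many disjoint sets of finite positive measure. For $h>0$ put
\[
G_{h,j}:=h^{-1}(1-E_je^{-hG}E_j),\qquad A_j:=E_jAE_j+(1-E_j).
\]
The range of $E_j$ reduces the operators $\cH_1,\cH_2$ built from these data. Normalized indicator functions identify it with $\ell^2(T_j;H)$ for a finite set $T_j$. There $A_j$ is multiplication by averages of $A$, and these lie in $\mathfrak A$. Moreover $\|E_je^{-hG}E_j\|_r\le1$ by (P), so the exponential series gives $\|e^{-sG_{h,j}}\|_r\le1$. By Step 2, \eqref{eq:prod} holds on the range of $E_j$.

Let $j\to\infty$. By Lemma \ref{lem:stab} and \eqref{eq:lap}, we obtain \eqref{eq:prod} for the data $h^{-1}(1-e^{-hG})$ and $A$. Letting $h\to0$ in the same way gives it for $G$ and $A$. This completes the proofs of Theorems \ref{thm:trans} and \ref{thm:main}. \hfill$\Box$

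\section{Proof of Theorem \ref{thm:sharp}}

We extract a triangular truncation from a Taylor coefficient with respect to $A$. This idea underlies the abstract counterexample of McIntosh \cite{M}, as presented in \cite[Section 3]{A}. Here the truncation appears at second order and acts in the time variable.

\sub{7.1. Triangular truncations.} Let $W$ be bounded on some $L^2$ space, let $F$ belong to this space, and let $\phi$ be a function with finitely many integer values. For positive simple functions $\Omega_0,\Omega_1$, define
\begin{align*}
\mathbf t(W,\phi,F)&:=\sum_l\|1_{\{\phi=l\}}W(1_{\{\phi<l\}}F)\|^2,\\
\mathbf q(W,\Omega_0,\Omega_1,F)&:=\int_0^\infty\Big\|\frac{\mu\Omega_1}{\mu+\Omega_1^2}\,W\,\frac1{\mu+\Omega_0^2}F\Big\|^2d\mu .
\end{align*}

\begin{lemma}\label{lem:tri}
$\mathbf t(W,\phi,F)\le\liminf_{r\to\infty}\mathbf q(W,r^{\phi+1/2},r^\phi,F)$.
\end{lemma}

\begin{proof}
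On $\{\phi=l\}$ substitute $\mu=r^{2l}s$. Then $\mathbf q$ becomes
\[
\sum_l\int_0^\infty\Big\|1_{\{\phi=l\}}W\frac s{s+r^{2(\phi-l)+1}}F\Big\|^2\frac{ds}{(1+s)^2}.
\]
The fraction tends to $1_{\{\phi<l\}}$, and Fatou's lemma applies.
\end{proof}

The lower bound in the next lemma reflects the known fact that the summation operator lacks the UMD property; see \cite{W}. We need in addition that a martingale transform with about $2^k$ levels is a product of only $O(k)$ unitaries of bounded regular norm. This is achieved by a binary search.

\begin{lemma}\label{lem:circ}
For each $k\ge1$ there are a finite set $Y_0$, a function $\phi$ on $Y_0$, a unit vector $F\in\ell^2(Y_0)$ and unitaries $X_1,\dots,X_{2k+1}$ with $\|X_l\|_r\le3$, such that
\[
\mathbf t(W,\phi,F)\ge(2^k-1)/16,\qquad W:=X_{2k+1}\cdots X_1 .
\]
\end{lemma}

\begin{proof}
Let $J:=2^k-1$ and $Y_0:=\{0,1\}^J\times\{0,1\}^k$, with points $(y,r)$. For $0\le j\le J$ let $E_j$ average over $y_{j+1},\dots,y_J$, and put $E_{-1}:=0$. For $1\le l\le k$ let $\sigma_l$ flip the bit $r_l$. Let $P_l$ act on the fiber over $r$ as $E_{j_l(r)-1}$, where
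\[
j_l(r):=\sum_{i<l}r_i2^{k-i}+2^{k-l}.
\]
It is a positivity preserving orthogonal projection that commutes with $\sigma_l$. So $U_l:=P_l+(1-P_l)\sigma_l$ is a self-adjoint unitary with $\|U_l\|_r\le3$. Let $Z$ be multiplication by $(-1)^{r_k}$, and take
\[
W:=U_1\cdots U_k\,Z\,U_k\cdots U_1 .
\]

Suppose that $f=f(y)$ lies in the range of $E_j-E_{j-1}$. Starting from $f\otimes\delta_0$, the operators $U_1,\dots,U_k$ successively write the binary digits of $j$ into $r$. Then $Z$ multiplies by $(-1)^j$, and the remaining factors erase the digits. Hence, for every $f$,
\[
W(f\otimes\delta_0)=\sum_{j=0}^J(-1)^j(E_j-E_{j-1})f\otimes\delta_0=\Big(2\sum_{j=0}^{J-1}(-1)^jE_j+(-1)^JE_J\Big)f\otimes\delta_0 .
\]

Let $F$ be the normalized indicator of $\{r=0\}$, and let $\phi:=\sum_iy_i2^{J-i}$. The value of $E_j1_{\{\phi<\phi(y)\}}$ at $y$ is $\sum_{i>j}y_i2^{j-i}$. So $\mathbf t(W,\phi,F)$ is the mean over $y$ of $|\sum_ie_iy_i|^2$, where
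\[
e_i=2\sum_{j=0}^{i-1}(-1)^j2^{j-i}=\tfrac23\big(2^{-i}-(-1)^i\big),\qquad|e_i|\ge\tfrac12 .
\]
This mean is at least the variance, which is $\frac14\sum_ie_i^2\ge J/16$.
\end{proof}

\sub{7.2. Proof of $(i)$.} Fix $\ez>0$ with $1+64\ez^2\le M$, and put $c:=(1+8\ez^2)^{-1/2}$.

\textbf{Step 1: The generator.} Take the objects of Lemma \ref{lem:circ}, and put $q:=2k+2$. As in Feynman's clock construction \cite{Fe}, we place the unitaries along a chain. Let $Y:=Y_0\times\mathbb Z/(q+2)\mathbb Z$, and call the second coordinate the \emph{site}. With $X_0=X_q=X_{q+1}:=I$, the formula $(Xf)_{l+1}:=X_lf_l$ defines a unitary on $\ell^2(Y)$ with $\|X\|_r\le3$. Let $T:=Y\times\{0,\dots,4\}$, and define an isometry $\cJ:\ell^2(Y)\to\ell^2(T)$ by
\[
(\cJ f)(\cdot,0):=cf,\qquad(\cJ f)(\cdot,j):=c\ez(1+i^jX)f\quad(1\le j\le4).
\]
The projection $\Pi:=\cJ\cJ^*$ satisfies $\|\Pi\|_r\le1+64\ez^2\le M$. For $\kappa>0$ put $G:=\kappa(1-\Pi)$. Then $e^{-sG}$ is a convex combination of $I$ and $\Pi$, so $\|e^{-sG}\|_r\le M$.

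\textbf{Step 2: The coefficient.} For a bounded function $f$ on $Y\times\rr^n$, let $b[f]$ be the real function on $T\times\rr^n$ that equals $0$ for $j=0$ and $(4c^2\ez^2)^{-1}(i^{-j}f+i^j\bar f)$ for $1\le j\le4$. Summing over $j$, we find
\[
\cJ^*b[f]\cJ=fX+X^*\bar f .
\]
Let $\chi_0$ be the indicator of the sites $2,\dots,q$, and $\chi_1$ that of the two sites $1$ and $q+1$. Let $\omega$ be a positive function on $Y$ that is equal to one constant on the sites $1,\dots,q$. For $\iota=0,1$ put
\[
S_\iota:=\chi_\iota X+X^*\chi_\iota,\qquad f_\iota(y,l,x):=\chi_\iota(l)\,e^{ix_1(\omega(y,l)-\omega(y,l-1))}.
\]
Define $a_z:=1+10i\,b[f_0]+z\,b[f_1]$ for $|z|\le c^2\ez^2$. Then $\re a_z\ge\frac12$, the norm $\|a_z\|_\infty$ is bounded in terms of $\ez$, and
\begin{equation}\label{eq:comp}
\cJ^*a_z\cJ=e^{ix_1\omega}B_ze^{-ix_1\omega},\qquad B_z:=1+10iS_0+zS_1 .
\end{equation}

We shall show that no constant $C$ satisfies
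\begin{equation}\label{eq:false}
\cQ(G+D^*a_zD,u)\le C\big(\|u\|+\|Du\|+\|\sqrt Gu\|\big)\qquad(u\in\E)
\end{equation}
for all $k,\kappa,\omega,z$. This implies $(i)$. Indeed, take the direct sum of a sequence of these operators whose best constants in \eqref{eq:false} are unbounded. If it satisfied $\E\subset\cD(\sqrt\cH)$, the closed graph theorem and \eqref{eq:Q} would give a uniform constant.

\textbf{Step 3: Reduction to matrices.} Suppose that \eqref{eq:false} holds. Take $u=\cJ f$, so that $Gu=0$, and put $\cL':=D^*\cJ^*a_z\cJ D$. The functions $u_\kappa:=(\mu+G+D^*a_zD)^{-1}u$ are bounded in $\cV$, and $\kappa\|(1-\Pi)u_\kappa\|^2$ is bounded. Testing their equation on the range of $\cJ$ shows that $u_\kappa\to\cJ(\mu+\cL')^{-1}f$ weakly as $\kappa\to\infty$. By Fatou's lemma,
\[
\cQ(\cL',f)\le C(\|f\|+\|Df\|).
\]
Conjugate by $e^{ix_1\omega}$ and take the Fourier transform in $x$. By \eqref{eq:comp}, $\cL'$ becomes multiplication by the matrix $\sum_{|\alpha|=m}(\xi+\omega\mathbf e_1)^\alpha B_z(\xi+\omega\mathbf e_1)^\alpha$, where $\mathbf e_1=(1,0,\dots,0)$. Concentrating the transformed function at $\xi=0$ and using Fatou's lemma again, we get
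\[
\cQ(\Omega B_z\Omega,v)\le C(\|v\|+\|\Omega v\|),\qquad\Omega:=\omega^m,\quad v\in\ell^2(Y).
\]
Replacing $\Omega$ by $r\Omega$ multiplies the left-hand side by $r$. Letting $r\to\infty$, we may therefore drop the term $\|v\|$.

\textbf{Step 4: The second Taylor coefficient.} Put $R_\mu:=(\mu+\Omega B_0\Omega)^{-1}$. Cauchy's formula for the coefficient of $z^2$ and Minkowski's inequality give
\begin{equation}\label{eq:second}
\int_0^\infty\|\mu R_\mu\Omega S_1\,\Omega R_\mu\Omega\,S_1\Omega R_\mu v\|^2d\mu\le C'\|\Omega v\|^2,
\end{equation}
with $C'$ independent of $k$ and $\omega$. The matrix $R_\mu$ is block diagonal with respect to the three groups of sites $\{0\}$, $\{1,\dots,q\}$, $\{q+1\}$. Let $\Omega_0,\Omega_*,\Omega_1$ be the restrictions of $\Omega$ to these groups. As the constant $\Omega_*$ tends to infinity, the middle block of $\Omega R_\mu\Omega$ tends to $(1+10iS_0)^{-1}$.

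Conjugation by $X_{l-1}\cdots X_1$ at site $l$ turns $S_0$ into the adjacency matrix of a path with $q$ vertices. By Cramer's rule, the block of $(1+10iS_0)^{-1}$ from site $1$ to site $q$ is thus $\theta W$, where $|\theta|=10^{q-1}/\delta_q$. The determinants $\delta_q$ satisfy $\delta_0=\delta_1=1$ and $\delta_q=\delta_{q-1}+100\delta_{q-2}$, so $\delta_q\le11^q$.

In \eqref{eq:second} take $v=\Omega_0^{-1}F$, placed at site $0$, and keep only the output at site $q+1$. Letting $\Omega_*\to\infty$, we obtain $|\theta|^2\mathbf q(W,\Omega_0,\Omega_1,F)\le C'$ for all positive $\Omega_0,\Omega_1$. Lemmas \ref{lem:tri} and \ref{lem:circ} now yield
\[
\frac{2^k-1}{16}\le100\,C'\Big(\frac{11}{10}\Big)^{4k+4}.
\]
This is false for large $k$, since $(11/10)^4<2$. \hfill$\Box$

\sub{7.3. Proof of $(ii)$.} Let $\psi$ be the symbol of $G$, and let $R_\mu:=(\mu+G+D^*D)^{-1}$ act on scalar functions. Consider
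\[
A(F_1,F_2,F_3):=(F_1,\,F_2+bF_1,\,F_3+b'F_2),\qquad\|b\|_\infty,\|b'\|_\infty\le\tfrac12 .
\]
The third component of $(\mu+\cH)^{-1}(f,0,0)$ is $R_\mu D^*b'DR_\mu D^*bDR_\mu f$, which is trilinear in $(b',b,f)$. Suppose that $\E\subset\cD(\sqrt\cH)$ for all such $b,b'$. We use \eqref{eq:Q} and apply the uniform boundedness principle to the integrals over compact intervals of $\mu$. This gives
\begin{equation}\label{eq:tril}
\int_0^\infty\|\mu R_\mu D^*b'DR_\mu D^*bDR_\mu f\|^2d\mu\le C\|b\|_\infty^2\|b'\|_\infty^2\big(\|f\|^2+\|\de f\|^2\big).
\end{equation}
Since $\psi(2\tau)=2\psi(\tau)$, the dilations $(t,x)\mapsto(2^jt,2^{j/(2m)}x)$ allow us to drop $\|f\|^2$.

Let $\Omega_0=\omega_0^m$ and $\Omega_1=\omega_1^m$ be positive step functions on $\rr$ with finitely many jumps. Let $F\in C_0^\infty(\rr)$ vanish near the jumps, and let $\zeta\in C_0^\infty(\rr^n)$ have $L^2$ norm $1$. For $\delta>0$ choose
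\begin{gather*}
f:=\delta^{(n+1)/2}(\Omega_0^{-1}F)(\delta t)\,\zeta(\delta x)\,e^{i\omega_0(\delta t)x_1},\\
b:=e^{it+i(1-\omega_0(\delta t))x_1},\qquad b':=e^{-it+i(\omega_1(\delta t)-1)x_1}.
\end{gather*}
Then $\|\de f\|\to\|F\|$ as $\delta\to0$. Apply a bounded multiplier $p$ to a wave $e^{i(\tau_0t+\xi_0\cdot x)}\Phi(\delta t,\delta x)$. It acts on the profile $\Phi\in L^2$ as the multiplier $p(\tau_0+\delta\tau,\xi_0+\delta\xi)$, so its limit is given by dominated convergence. After splitting along the level sets of $\omega_0$ and $\omega_1$, we use this successively for $DR_\mu$ at the frequencies $(0,\omega_0\mathbf e_1)$, for $DR_\mu D^*$ at $(1,\mathbf e_1)$, and for $R_\mu D^*$ at $(0,\omega_1\mathbf e_1)$. The symbol $\psi$ tends to $0$ at $\tau=0$ and jumps from $i/2$ to $i$ at $\tau=1$. By Fatou's lemma, \eqref{eq:tril} becomes
\[
\int_0^\infty\Big\|\frac{\mu\Omega_1}{\mu+\Omega_1^2}\,W_\mu\,\frac1{\mu+\Omega_0^2}F\Big\|^2d\mu\le C\|F\|^2 .
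\]
Here $W_\mu$ has the symbol $(\mu+1+i)^{-1}$ for $\tau>0$ and $(\mu+1+i/2)^{-1}$ for $\tau<0$. The inequality extends to all $F\in L^2(\rr)$. Replace $(\Omega_0,\Omega_1,\mu)$ by $(r\Omega_0,r\Omega_1,r^2\mu)$ and let $r\to0$. This gives $\mathbf q(W_0,\Omega_0,\Omega_1,F)\le C\|F\|^2$.

Take $F:=1_{(0,k)}$ and $\phi(t):=\lfloor t\rfloor1_{(0,k)}(t)$. By Lemma \ref{lem:tri}, $\mathbf t(W_0,\phi,F)\le Ck$. On the other hand, $W_0$ is a multiple of the identity plus a non-zero multiple of the Hilbert transform. The Hilbert transform of $1_{(0,l)}$ has modulus at least $\pi^{-1}\log(l+1)$ on $(l,l+1)$. Hence $\mathbf t(W_0,\phi,F)\gtrsim k\log^2k$, a contradiction for large $k$. \hfill$\Box$

\section{Appendix}

The first lemma is the weighted Littlewood--Paley theory used in Section 4; see \cite[Sections 4 and 5]{CR} and \cite[Section 5]{AtEN}. Its last assertion is usually stated for compactly supported $\varphi$. The general case follows by applying the second assertion to the difference of two kernels.

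\begin{lemma}\label{lem:LP}
Let $w\in A_2(\rr^n)$, let $\varphi$ be a Schwartz function, and put $\varphi_\lambda:=\lambda^{-n}\varphi(\cdot/\lambda)$. Then convolution with $\varphi_\lambda$ is bounded on $L^2_w$, uniformly in $\lambda$. If $\int\varphi=0$, then
\[
\int_0^\infty\|\varphi_\lambda*f\|_{L^2_w}^2\frac{d\lambda}\lambda\le C\|f\|_{L^2_w}^2 .
\]
If $\varphi$ is radial with $\int\varphi=1$, and $\cA^x_\lambda$ averages over the dyadic cubes of side $l$ with $l/2<\lambda\le l$, then
\[
\int_0^\infty\|\varphi_\lambda*f-\cA^x_\lambda f\|_{L^2_w}^2\frac{d\lambda}\lambda\le C\|f\|_{L^2_w}^2 .
\]
The constants depend only on $n$, $\varphi$ and $[w]_{A_2}$.
\end{lemma}

The second lemma consists of the Trotter--Kato theorem and the Lie--Trotter formula; see \cite[Sections III.4 and III.5]{EN}.

\begin{lemma}\label{lem:semi}
Let $B$ and $B_j$ be maximal accretive operators in a Hilbert space.

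$(i)$ If $(\mu+B_j)^{-1}\to(\mu+B)^{-1}$ strongly for some $\mu>0$, then $e^{-sB_j}\to e^{-sB}$ strongly for all $s>0$.

$(ii)$ If $G$ is bounded and accretive, then $(e^{-sG/k}e^{-sB/k})^k\to e^{-s(G+B)}$ strongly as $k\to\infty$, uniformly for $s$ in bounded intervals.
\end{lemma}

\end{document}
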